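\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{definition}[thm]{Definition}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\sK}{\mathsf{K}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Perm}{\mathrm{Perm}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\oA}{\overline{A}}
\newcommand{\ow}{\overline{w}}
\newcommand{\oP}{\overline{P}}
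\newcommand{\Fr}{\mathrm{F}}

\begin{document}
\title{R\'enyi divergences of all orders for permutation mixtures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the R\'enyi divergence of every order $\alpha\in(0,\infty)$ between an arbitrary permutation mixture and its i.i.d.\ counterpart. It equals an explicit log-determinant of the channel overlap matrix, the same for all orders, up to an additive error controlled by the squared Frobenius norm of the centered matrix. No assumption is made on the components, and the error grows at most exponentially in $\alpha$, which is unavoidable. The dimension-free $\chi^2$ bounds of Han and Niles-Weed therefore extend to all moments of the likelihood ratio, with their exponent reduced to its optimal value. Moreover, all these divergences are comparable, so bounded $\chi^2$ divergence is necessary as well as sufficient for contiguity. The main tool is a contour integral for the permanent that separates the large and small eigenvalues of the overlap matrix.
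\end{abstract}

\section{Introduction}
Shuffle $n/2$ copies of $+\mu$ and $n/2$ copies of $-\mu$, and add standard Gaussian noise to each entry. Let $\bP_n$ be the law of the result, and let $\bQ_n$ be the law obtained when the signs are drawn independently. Han and Niles-Weed \cite{HNW24} showed that $\chi^2(\bP_n\|\bQ_n)$ is $O(\mu^4)$ for $\mu\le1$ and $O(e^{\mu^2})$ for $\mu>1$, uniformly in $n$. In particular, for fixed $\mu$, an event of probability $\varepsilon$ under $\bQ_n$ has probability $O(\sqrt\varepsilon)$ under $\bP_n$.

A second moment bound leaves two questions open. Are the higher moments of the likelihood ratio also bounded, so that $\sqrt\varepsilon$ can be replaced by $\varepsilon^{1-o(1)}$? And when the second moment is large, are the two laws really far apart, or is a rare event responsible? Both questions concern the R\'enyi divergences
\[
D_\alpha(P\|Q)=\frac1{\alpha-1}\log\int(\rmd P)^\alpha(\rmd Q)^{1-\alpha},\qquad 0<\alpha<\infty .
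\]
Here $D_1$ is the Kullback--Leibler (KL) divergence, $D_2=\log(1+\chi^2)$, and $D_{1/2}=-2\log(1-H^2/2)$ for the squared Hellinger distance $H^2$. In this example, our main result shows that for every $\alpha$ and every even $n$,
\begin{equation}\label{eq:toy}
D_\alpha(\bP_n\|\bQ_n)=\begin{cases}\Theta_\alpha(\mu^4)&\text{if }\mu\le1,\\ \frac12\log\min\{n,\ \mu e^{\mu^2/2}\}+O_\alpha(1)&\text{if }\mu>1.\end{cases}
\end{equation}
Thus all moments are bounded, and the leading term does not depend on the order.

The same holds for every permutation mixture. Given probability measures $P_1,\dots,P_n$ on a common space, set
\[
\bP_n=\bE_{\pi\sim\mathrm{Unif}(S_n)}\Big[\bigotimes_{i=1}^nP_{\pi(i)}\Big],\qquad \bQ_n=\oP^{\otimes n},\qquad \oP=\frac1n\sum_{i=1}^nP_i .
\]
The \emph{channel overlap matrix} $A_{ij}=\frac1n\int\frac{\rmd P_i\,\rmd P_j}{\rmd\oP}$ is doubly stochastic and positive semidefinite, with eigenvalues $1=\lambda_1\ge\dots\ge\lambda_n\ge0$. Our bounds involve two functions of $A$.

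\begin{definition}
Let $M=I-A^2+\mathrm{diag}(A^2)$, where $\mathrm{diag}$ keeps the diagonal entries only. Define
\[
\Phi:=\max\Big\{0,\ \frac12\log\frac1{n\det M}\Big\},\qquad \sF:=\sum_{i=2}^n\lambda_i^2 .
\]
\end{definition}

Since $(A^2)_{jj}\ge1/n$, we have $M\succeq I-A^2+I/n$, and hence
\begin{equation}\label{eq:Phi}
\Phi\le\frac12\sum_{i=2}^n\min\Big\{\log\frac1{1-\lambda_i^2},\ \log n\Big\}.
\end{equation}

\begin{thm}\label{thm:main}
There are absolute constants $c,C>0$ such that for all $n$, all $P_1,\dots,P_n$ and all $\alpha\in(0,\infty)$, with $\beta=\min\{\alpha,1/2\}$,
\begin{align}
D_\alpha(\bP_n\|\bQ_n)&\le\Phi+Ce^{C\alpha}\,\sF,\label{eq:upper}\\
D_\alpha(\bP_n\|\bQ_n)&\ge\Phi-C\log(1/\beta)\,\sF,\label{eq:lower1}\\
D_\alpha(\bP_n\|\bQ_n)&\ge c\beta\,\sF.\label{eq:lower2}
\end{align}
In particular, $D_\alpha(\bP_n\|\bQ_n)=\Phi+O_\alpha(\sF)$ and $D_\alpha(\bP_n\|\bQ_n)=\Theta_\alpha(\Phi+\sF)$.
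\end{thm}

No such upper bound holds for $\alpha=\infty$ or for the reversed KL divergence, and each of the three types of dependence on $\alpha$ is necessary (Section~\ref{sec:discussion}).

To compare with earlier work, let the $P_i$ belong to a family $\cP$. Write $\sC=\sup_\rho\bE_{P\sim\rho}[\chi^2(P\|\bE_{P'\sim\rho}P')]$ for its $\chi^2$ capacity, the supremum being over priors on $\cP$. Following \cite{LH25}, let $\sD_k$ be the infimum, over partitions of $\cP$ into at most $k$ classes, of the largest $D_{1/2}$-diameter of a class. Then $\Delta:=e^{\sD_1}$ is the maximum $H^2$ singularity of \cite{HNW24}. The first two bounds in the main theorem of \cite{HNW24} are
\begin{equation}\label{eq:HNW}
\chi^2(\bP_n\|\bQ_n)\le10\sum_{\ell=2}^n\sC^\ell,\qquad D_2(\bP_n\|\bQ_n)\le\sC\log\Delta+\sC,
\end{equation}
and the third is a variant of the second in terms of the $\chi^2$ diameter. Liang and Han \cite{LH25} proved, with $\log_+x=\log\max\{x,e\}$, that
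\begin{equation}\label{eq:LH}
D_2(\bP_n\|\bQ_n)\le C\Big(\sum_{k=1}^{\lfloor\sC\rfloor+1}\min\{\sD_k,\log n\}+(\sC+1)\log_+\log\sC\Big).
\end{equation}

\begin{corollary}\label{cor:family}
For every $\alpha\in(0,\infty)$, with $C_\alpha=Ce^{C\alpha}$:
\begin{enumerate}
\item if $\sC<1$, then $D_\alpha(\bP_n\|\bQ_n)\le\frac12\log\frac1{1-\sC^2}+C_\alpha\sC^2$;
\item if $\sC,\Delta<\infty$, then $D_\alpha(\bP_n\|\bQ_n)\le\frac12\sC\log\Delta+C_\alpha\sC$;
\item if $\sC<\infty$, then $D_\alpha(\bP_n\|\bQ_n)\le\frac12\sum_{k=1}^{\lceil\sC\rceil}\min\{\sD_k,\log n\}+C_\alpha\sC$.
\end{enumerate}
The coefficient $\frac12$ is optimal in each bound.
\end{corollary}

So the hypotheses under which \cite{HNW24} bounds the second moment already bound every moment. At $\alpha=2$, the corollary halves the exponents of $1/(1-\sC)$ and $\Delta$ in \eqref{eq:HNW}. It also removes the iterated logarithm from \eqref{eq:LH} and identifies the leading constant. For the family $\{\cN(\theta,I_d):\|\theta\|\le\mu\}$ with $d\ge3$ and $\mu\ge1$, the estimates $\sC=O_d(\mu^d)$ and $\sD_k=O_d(\mu^2k^{-2/d})$ of \cite{LH25} now give $D_2=O_d(\mu^d)$, matching the lower bound proved there.

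\subsection{Notation}
The letters $c,C$ denote positive absolute constants that may change from line to line. For complex vectors, $x\cdot y=\sum_jx_jy_j$ is bilinear. We write $\|\cdot\|$ for Euclidean, $L^2$ and operator norms, and $\|\cdot\|_\Fr$ for the Frobenius norm. We abbreviate $D_\alpha=D_\alpha(\bP_n\|\bQ_n)$ and $\sK=\Tr(A^2)=1+\sF$. We use that $D_\alpha$ is nondecreasing in $\alpha$ and obeys data processing, and that $(1-\alpha)D_\alpha$ is concave \cite{vEH14}.

Let $\nu=\sum_jP_j$ and $w_j=\rmd P_j/\rmd\nu$, so that $w(x)$ is a probability vector. Define $Tf(x)=w(x)\cdot f$. The map $T$ is a contraction from $\ell^2$ to $L^2(\nu)$ and from $\ell^\infty$ to $L^\infty(\nu)$. Its adjoint is $(T^*g)_j=\int g\,\rmd P_j$, and $A=T^*T$. Set $J=\one\one^\top/n$, $\oA=A-J$ and $\ow=w-\one/n$. The Dirichlet form of $A$ is
\begin{equation}\label{eq:dirichlet}
\cE(f):=f^*(I-A)f=\frac12\sum_{j,k}A_{jk}|f_j-f_k|^2=\min_g\sum_j\int|f_j-g|^2\,\rmd P_j,
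\end{equation}
and the minimum is attained at $g=Tf$. If $W$ is the matrix with rows $W_r=w(X_r)$, the likelihood ratio is
\[
L:=\frac{\rmd\bP_n}{\rmd\bQ_n}(X)=\frac{n^n}{n!}\Perm(W).
\]
To compute the law of a symmetric statistic under $\bP_n$, we may take $X_j\sim P_j$ independently.

Finally, \emph{thinning by $t$} means keeping each observation independently with probability $t$ and replacing it otherwise by a new symbol. This maps $(\bP_n,\bQ_n)$ to a pair of the same form, with $\oA$ replaced by $t\oA$.

\subsection{Proof techniques}
The bounds \eqref{eq:HNW} and \eqref{eq:LH} rest on orthogonality in $L^2(\bQ_n)$ or on the identity $1+\chi^2=\frac{n^n}{n!}\Perm(A)$. Both are special to $\alpha=2$, so we work with the random permanent $\Perm(W)$ itself.

Let $V$ be spanned by the eigenvectors of $A$ whose eigenvalues exceed a small threshold. Its dimension is $O_\alpha(\sK)$. We write $\Perm(W)$ as an integral over the complexification of $V$ of averages of products $\prod_ra(X_r)$. Moments of such products factorize. The directions orthogonal to $V$ then enter through bilinear forms of small operator norm and cost only $e^{O_\alpha(\sK)}$. The integral over $V$ produces $\det(M)^{-1/2}$ through the Brascamp--Lieb inequality.

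The main obstacle is that projections are not uniformly bounded on $\ell^\infty$, so the functions $a$ may be large. This is harmless for the second moment but not for higher ones. We show that, after a small random set of observations is set aside, the functions $a$ can be replaced by bounded ones through an exact identity. The cancellations in the integral are thereby preserved.

For \eqref{eq:lower1}, we exhibit a statistic of dimension $O(\sK)$ that has small R\'enyi entropy under $\bP_n$ and a small density under $\bQ_n$. For \eqref{eq:lower2}, we analyze a test by a martingale argument.

\subsection{Related work}
Dimension-free comparisons in special cases are due to Ding \cite{Din22} and Tang and Polyanskiy \cite{TP23}; see also Roos \cite{Roo15}. The general problem and its connection with $A$ and with complex Gaussian integrals come from \cite{HNW24}, where it is also shown that $1+\chi^2\le\prod_{i\ge2}(1-\lambda_i)^{-1}$. Besides \eqref{eq:LH}, Liang and Han \cite{LH25} proved that $\prod_{i\ge2}(1-\lambda_i^2)^{-1/2}$ is a lower bound for the supremum of $1+\chi^2$ over replications of $P_1,\dots,P_n$. The same determinant appears in McCullagh's asymptotic formula for permanents of sufficiently flat doubly stochastic matrices \cite{McC14}; see also \cite{DW26}. Our $\Phi$ is a regularization of it.

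Recently, Han and Niles-Weed \cite{HNW26} unified their earlier bounds and proved that $\chi^2=O(\sF)$ when $\sF$ is below an absolute constant, using bilinear forms in independent variables. Lemma~\ref{lem:local} extends that statement to all moments. The divergence bounds in \cite{HNW24,LH25,HNW26} give no upper bound for $\alpha>2$, and their lower bounds are stated for the worst-case $\chi^2$ divergence over a family. For the related one-dimensional problem of Poisson approximation in informational distances, see \cite{BCG19}.

\subsection{Organization}
Section~\ref{sec:applications} gives statistical consequences. Sections~\ref{sec:upper} and~\ref{sec:lower} prove the upper and lower bounds of Theorem~\ref{thm:main}, and Section~\ref{sec:discussion} discusses tightness. Appendix~\ref{app:tools} collects standard inequalities, and Appendix~\ref{app:proofs} proves \eqref{eq:toy} and the corollaries.

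\section{Statistical applications}\label{sec:applications}
\subsection{A criterion for contiguity}
The second moment method usually gives only a sufficient condition for contiguity. For permutation mixtures the condition is also necessary.

\begin{corollary}\label{cor:contiguity}
For any sequence of permutation mixtures, whose components may depend on $n$, the following are equivalent:
\begin{enumerate}
\item $\Phi+\sF$ is bounded;
\item $\bE_{\bQ_n}[L^p]$ is bounded for each $p\in(1,\infty)$;
\item $\chi^2(\bP_n\|\bQ_n)$ is bounded;
\item $\mathsf{KL}(\bP_n\|\bQ_n)$ is bounded;
\item $\bP_n$ is contiguous to $\bQ_n$;
\item $\limsup_n\mathsf{TV}(\bP_n,\bQ_n)<1$.
\end{enumerate}
In this case $\bP_n(E)=O_\eta(\bQ_n(E)^{1-\eta})$ for each $\eta\in(0,1)$, uniformly in $n$ and in the event $E$.
\end{corollary}

Thus an exponential error bound proved under the i.i.d.\ model transfers to the permutation model with the same exponent.

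\subsection{A finite de Finetti theorem}
Let $\bP_{k,n}$ and $\bQ_{k,n}$ be the laws of the first $k$ coordinates.

\begin{corollary}\label{cor:definetti}
For $k\le n/2$ and every $\alpha\in(0,\infty)$, we have $D_\alpha(\bP_{k,n}\|\bQ_{k,n})\le Ce^{C\alpha}\,\sF\,k^2/n^2$.
\end{corollary}

For $\alpha=2$ and small $\sF k^2/n^2$, this was obtained in \cite{HNW26}.

\section{Upper bound via a contour integral}\label{sec:upper}
\subsection{A warm-up: the local regime}
\begin{lemma}\label{lem:local}
There is an absolute constant $C_1\ge1$ such that, for every integer $p\ge2$, $\sF\le C_1^{-p}$ implies $\bE_{\bQ_n}[L^p]\le1+C_1^p\,\sF$.
\end{lemma}
\begin{proof}
If $\sF=0$ then $L=1$, so assume $\sF>0$. Expanding the permanent around $J$, as in \cite{HNW24}, gives
\[
L=\sum_{S\subseteq[n]}c_{|S|}\sum_{\substack{j:S\to[n]\\ \text{injective}}}\prod_{r\in S}\ow_{j(r)}(X_r),\qquad c_\ell=\frac{n^\ell(n-\ell)!}{n!}\le e^\ell .
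\]
Let $\omega_j=2e^{\ii\theta_j}$ be independent, where $\theta_j$ has density $1+\cos\theta$ with respect to the uniform law on $[0,2\pi]$. Then $\bE\omega_j=1$ and $\bE\omega_j^\ell=0$ for $\ell\ge2$, so the inner sum equals $\bE\prod_{r\in S}\ow(X_r)\cdot\omega$.

We absorb $c_\ell$ into a random scale; compare \cite[Section 3]{DW26}, where an inverse Gamma variable is used. Let $\xi$ be independent of $\omega$, with modulus $3e$ and argument of density $1+2\sum_{\ell=1}^nc_\ell(3e)^{-\ell}\cos\ell\theta\ge0$. Then $\bE\xi^\ell=c_\ell$ for $0\le\ell\le n$. With $v=\omega-\one$ and $f=\xi\,\ow\cdot v=\xi\,\ow\cdot\omega$, we get $L=\bE\prod_r(1+f(X_r))$, where $|f|\le50$ and $\int f\,\rmd\nu=0$. For independent copies $f_1,\dots,f_p$,
\[
\bE_{\bQ_n}[L^p]=\bE\Big(1+\frac\Xi n\Big)^n,\qquad \Xi=\sum_{S\subseteq[p],\,|S|\ge2}\Xi_S,\qquad \Xi_S=\int\prod_{a\in S}f_a\,\rmd\nu .
\]
Fix distinct $a,b\in S$ and condition on everything except $v^a,v^b$. Then $\Xi_S$ is a bilinear form in these two centered vectors. By Lemma~\ref{lem:matrix} with both projections equal to $I-J$, its Frobenius norm is at most $C^p\sqrt\sF$. Hence $\bE\Xi=0$. Apply Lemma~\ref{lem:concentration}(3) to small multiples of $\pm\Xi_S$ and $\pm\ii\Xi_S$, and then use convexity to sum over $S$. This gives $\bE e^{|\Xi|/\eta}\le C$ for some $\eta\le C^p\sqrt\sF$. If $\eta\le1/2$, then
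\[
\bE_{\bQ_n}[L^p]\le1+\sum_{\ell\ge2}\frac{\bE|\Xi|^\ell}{\ell!}\le1+C\sum_{\ell\ge2}\eta^\ell\le1+2C\eta^2.\qedhere
\]
\end{proof}

The rest of this section proves that, for every even $p\ge2$,
\begin{equation}\label{eq:global}
D_{p+1}=\frac1p\log\bE_{\bP_n}[L^p]\le\frac12\log\frac1{n\det M}+e^{Cp}\sK .
\end{equation}
This implies \eqref{eq:upper}. Indeed, take an even $p\in[\alpha,\alpha+2]$. If $\sF\le C_1^{-p}$, use Lemma~\ref{lem:local}. Otherwise $\sK\le2C_1^p\,\sF$, and \eqref{eq:global} applies.

Fix an even $p$, and take $X_j\sim P_j$ independently. Set
\[
B=2\cdot20^p,\qquad\delta=C_0^{-p},
\]
where the absolute constant $C_0\ge2$ is chosen in Lemma~\ref{lem:key}. Let $V\subseteq\bR^n$ be spanned by the eigenvectors of $A$ with eigenvalue greater than $\delta$. Let $\Pi$ be the projection onto $V$, and write $\Pi^\perp=I-\Pi$ and $V_\bC=V+\ii V$. Then
\[
1\le d:=\dim V\le\sK/\delta^2,\qquad\|T\Pi^\perp\|\le\sqrt\delta .
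\]

\subsection{An integral formula}
Let $\gamma(x)=\min\{x^2,|x|\}$. For $h\in V_\bC$, define $s=s(h)\in\bC^n$ and $N(h)$ by
\[
s_j=\frac{\bar h_j}{\max\{|h_j|,1/10\}},\qquad N(h)=\sum_j\gamma(|h_j|-1).
\]
Also put $u_j=\bar h_j/|h_j|$, with $u_j=1$ if $h_j=0$.

\begin{lemma}\label{lem:formula}
For each $h\in V_\bC$ there are a random vector $v\in\bC^n$ with independent coordinates and a function $\kappa$ with $|\kappa|\le1$, both depending only on $h$, such that $|s_j+v_j|=20$, $\|\bE v\|^2\le100N(h)$, and for every $\cI\subseteq[n]$,
\[
L\le\frac{4^d}{\sqrt n}\int_{V_\bC}e^{-N(h)/4}\,\bigg|\bE_v\Big[\kappa(v)\prod_{r\in\cI}W_r\cdot(s+v)\prod_{r\notin\cI}W_r\cdot(s+\Pi^\perp v)\Big]\bigg|\,\rmd h .
\]
\end{lemma}
\begin{proof}
For $\phi\in V_\bC$ and $z\in\bC^n$, define the polynomials
\[
G(\phi,z)=\prod_{r\in\cI}W_r\cdot z\prod_{r\notin\cI}W_r\cdot(\phi+\Pi^\perp z),\qquad H(h,\phi)=\prod_{j=1}^n(h_j+\partial_{z_j})\,G(\phi,z)\Big|_{z=0}.
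\]
The Gaussian reproducing formula reads
\[
\prod_rW_r\cdot z=G(\Pi z,z)=\pi^{-d}\int_{V_\bC}e^{h\cdot z}G(\bar h,z)e^{-\|h\|^2}\rmd h .
\]
Taking the coefficient of $z_1\cdots z_n$ gives $\Perm(W)=\pi^{-d}\int H(h,\bar h)e^{-h\cdot\bar h}\,\rmd h$.

We deform the contour $\phi=\bar h$ as in the Cauchy--Fantappi\`e formula \cite{Ran86}. Use coordinates in a real orthonormal basis of $V$. The form $H(h,\phi)e^{-h\cdot\phi}\,\rmd^dh\wedge\rmd^d\phi$ is holomorphic of top degree on $V_\bC^2$, hence closed. Along the locally Lipschitz homotopy $\phi_t=(1-t)\bar h+t\Pi s(h)$ we have
\[
h\cdot\phi_t=(1-t)\|h\|^2+t\sum_jh_js_j\ge\sum_j|h_j|-n .
\]
The boundary terms at infinity in Stokes' theorem therefore vanish, and
\[
\Perm(W)=\pi^{-d}\int_{V_\bC}H(h,\Pi s)\,e^{-h\cdot s}\det\Big(\frac{\partial\,\Pi s}{\partial\bar h}\Big)\rmd h .
\]
The Jacobian matrix is the compression to $V_\bC$ of the diagonal matrix with entries $\partial s_j/\partial\bar h_j$. The map $h_j\mapsto s_j$ is $10$-Lipschitz, so the determinant has modulus at most $10^d$.

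Checking monomials shows that every univariate polynomial $q$ satisfies
\[
h_jq(0)+q'(0)=\int_0^{2\pi}\bar u_j\Big(|h_j|+\frac{\cos\theta}{10}\Big)\,q(20u_je^{\ii\theta})\,\frac{\rmd\theta}{2\pi}.
\]
Let $z_j=20u_je^{\ii\theta_j}$ with independent angles. If $|h_j|\ge1/10$, give $\theta_j$ the density $1+\cos\theta/(10|h_j|)$ and set $t_j=|h_j|$. Otherwise, take $\theta_j$ uniform and set $t_j=1/5$. With $v=z-s$, we obtain
\[
H(h,\Pi s)=\Big(\prod_jt_j\Big)\,\bE[\kappa(v)G(\Pi s,z)]
\]
for some $|\kappa|\le1$. Note that $\Pi s+\Pi^\perp z=s+\Pi^\perp v$.

In the first case $|\bE v_j|=|1/|h_j|-1|$, and in the second $|\bE v_j|\le1$. In both cases $|\bE v_j|^2\le100\gamma(|h_j|-1)$. Also $t_je^{-h_js_j}\le e^{-1-\gamma(|h_j|-1)/4}$, because $x-1-\log x\ge\gamma(x-1)/4$ and $1/5\le e^{-5/4}$. The lemma follows from $10/\pi\le4$ and $n^ne^{-n}/n!\le n^{-1/2}$.
\end{proof}

\subsection{Exceptional observations}
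The factors with $r\in\cI$ in Lemma~\ref{lem:formula} are bounded by $20$. The others are large when $|W_r\cdot\Pi v|$ is large. We now choose $\cI$ to limit this effect for all $v$ at once. Let $\ell(y)=\lceil\log(|y|/100)\rceil$ if $|y|>100$, and $\ell(y)=0$ otherwise. Define
\[
R(v)=\big\|(|T\Pi^\perp v|-42)_+\big\|_{L^2(\nu)}+\sqrt\delta\,\|\Pi v\|,\qquad \tau(v)=\Big\lfloor2BR(v)^2+d\Big(4B+\log\frac4\delta\Big)\Big\rfloor .
\]

\begin{lemma}\label{lem:exceptional}
There are a random set $\cI^\star\subseteq[n]$ and events $\Omega_\cI\supseteq\{\cI^\star=\cI\}$, with $\Omega_\cI$ depending only on $(X_r)_{r\in\cI}$, such that $\sum_\cI B^{|\cI|}\Pr(\Omega_\cI)\le2$ and
\[
\sum_{r\notin\cI^\star}\ell(W_r\cdot\Pi v)\le\tau(v)\qquad\text{for all }v\in\bC^n\text{ with }\|v\|_\infty\le21 .
\]
\end{lemma}
\begin{proof}
For $g\in V_\bC$ let $\rho(g)=\|(|Tg|-63)_+\|_{L^2(\nu)}$, which is $1$-Lipschitz. Set
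\[
\Theta(\cI)=\frac12\Big(\frac\delta\pi\Big)^d\int_{V_\bC}e^{-\delta\|g\|^2-B\rho(g)^2}\prod_{r\in\cI}(|W_r\cdot g|-63)_+^2\,\rmd g .
\]
Since $\prod_j(1+B\int(|Tg|-63)_+^2\,\rmd P_j)\le e^{B\rho(g)^2}$, we have $\sum_\cI B^{|\cI|}\bE\Theta(\cI)\le1/2$.

Call $\cI$ \emph{crowded} if $\Theta(\cI)\ge1$. Let $\cI^\star$ be the union of a maximal family of disjoint crowded sets, chosen by a fixed rule. Let $\Omega_\cI$ be the event that $\cI$ is a disjoint union of crowded sets, the empty union being allowed. Disjoint sets are crowded independently, so Markov's inequality gives $\sum_\cI B^{|\cI|}\Pr(\Omega_\cI)\le\sum_{k\ge0}2^{-k}=2$.

Fix $v$, and put $\psi=\Pi v$, $y_r=W_r\cdot\psi$ and $\cI'=\{r\notin\cI^\star:|y_r|>100\}$. By maximality, $\Theta(\cI')<1$. Consider
\[
\mathcal S=\{g\in V_\bC:\ \|g\|^2\le2d,\ \ |\Re(W_r\cdot g)|\le2\text{ and }|\Im(W_r\cdot g)|\le2\text{ for all }r\in\cI'\}.
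\]
Under the measure $\pi^{-d}e^{-\|g\|^2}\rmd g$, the ball has mass at least $1/2$. Each slab has mass at least $7/8$, since $\|W_r\|\le1$. The Gaussian measure of an intersection of symmetric convex sets is at least the product of their measures \cite{Roy14}; the slab case used here goes back to Khatri and \v Sid\'ak. So $\mathcal S$ has mass at least $2^{-1-|\cI'|}$.

For $g\in\mathcal S$ and $r\in\cI'$,
\[
\delta\|\psi+g\|^2\le2\delta\|\psi\|^2+\|g\|^2,\qquad\rho(\psi+g)^2\le2\rho(\psi)^2+4d,\qquad|W_r\cdot(\psi+g)|-63\ge|y_r|/3 .
\]
Restricting the integral to $\psi+\mathcal S$ gives
\[
1>\Theta(\cI')\ge\frac{\delta^d}4\,e^{-2\delta\|\psi\|^2-2B\rho(\psi)^2-4Bd}\prod_{r\in\cI'}\frac{|y_r|^2}{18}.
\]
Here $|y_r|^2/18\ge e^{\ell(y_r)}$. Moreover $\rho(\psi)+\sqrt\delta\|\psi\|\le R(v)$, because $|Tv|\le21$. Taking logarithms and using that $\ell$ is integer valued completes the proof.
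\end{proof}

For $\zeta\in\bC$ with $|\zeta|=1/e$, define the function
\[
F_v=(Ts+T\Pi^\perp v)\,\zeta^{\ell(T\Pi v)} .
\]
When $\|v\|_\infty\le21$, it satisfies $|F_v|\le(22+|T\Pi v|)e^{-\ell(T\Pi v)}\le122$. For integers $k\le\tau$, the average of $\zeta^{k-\tau}/(1-\zeta)$ over the circle $|\zeta|=1/e$ equals $1$. By Lemma~\ref{lem:exceptional}, we may insert this identity into Lemma~\ref{lem:formula} with $k=\sum_{r\notin\cI^\star}\ell(W_r\cdot\Pi v)$ and $\tau=\tau(v)$. On the event $\{\cI^\star=\cI\}$ this gives
\begin{equation}\label{eq:representation}
L\le\frac{2\cdot4^d\,20^{|\cI|}}{\sqrt n}\int_{V_\bC}e^{-N(h)/4}\,\bE_\zeta|Z_{\cI,h,\zeta}|\,\rmd h,\qquad Z_{\cI,h,\zeta}=\bE_v\Big[\widetilde\kappa(v)\prod_{r\notin\cI}F_v(X_r)\Big].
\end{equation}
The weight $\widetilde\kappa(v)=\kappa(v)\zeta^{-\tau(v)}\prod_{r\in\cI}\big(W_r\cdot(s+v)/20\big)$ satisfies $|\widetilde\kappa(v)|\le e^{\tau(v)}$. It depends on the observations only through $X_\cI=(X_r)_{r\in\cI}$.

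\subsection{A key inequality}
\begin{lemma}\label{lem:key}
If $C_0$ is a sufficiently large absolute constant, then for all fixed $\cI$, $h$ and $\zeta$,
\[
\bE\big[|Z_{\cI,h,\zeta}|^p\mid X_\cI\big]\le\exp\Big(\frac{|\cI|}2+e^{Cp}\sK+\frac{N(h)}8-\frac{\cE(s)}8\Big).
\]
\end{lemma}
\begin{proof}
In this proof $\Lambda$ denotes quantities at most $C^p$, where $C$ does not depend on $C_0$. Write $m=\bE v$ and $\sigma=Ts$, so that $|\sigma|\le1$. Put
\[
\cE_p=\int(1-|\sigma|^p)\,\rmd\nu\ \ge\ n-s^*As\ \ge\ \cE(s).
\]

\emph{Step I: integrating out the observations.} Let $v^1,\dots,v^p$ be independent copies of $v$. Set
\[
\Gamma=\prod_{a\le p/2}F_{v^a}\prod_{a>p/2}\overline{F_{v^a}}\ -\ |\sigma|^p,\qquad q=T^*(|\sigma|^p+\Gamma).
\]
By independence, the moment to be bounded is at most $\bE[e^{\sum_a\tau(v^a)}\prod_{j\notin\cI}|q_j|]$. Using $x\le e^{(x^2-1)/2}$,
\[
\log\prod_{j\notin\cI}|q_j|\le\frac{|\cI|}2+\frac12\sum_{j=1}^n(|q_j|^2-1)=\frac{|\cI|}2+\Re\sum_j(q_j-1)+\frac12\|q-\one\|^2 .
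\]
The vector $\one-T^*|\sigma|^p$ has entries in $[0,1]$ that sum to $\cE_p$. Hence $\|q-\one\|^2\le\frac32\cE_p+3\|T^*\Gamma\|^2$, and the moment is at most
\begin{equation}\label{eq:stepI}
\exp\Big(\frac{|\cI|}2-\frac{\cE_p}4+pd\Big(4B+\log\frac4\delta\Big)\Big)\,\bE e^\Xi,\qquad \Xi=\Re\int\Gamma\,\rmd\nu+\frac32\|T^*\Gamma\|^2+2B\sum_aR(v^a)^2 .
\end{equation}

\emph{Step II: linearization.} Write $f_v=F_v-\sigma=y_v+e_v$, where $y_v=T\Pi^\perp v$. Then $|f_v|\le123$. The error $e_v=(\zeta^{\ell(T\Pi v)}-1)(\sigma+y_v)$ vanishes unless $|T\Pi v|>100$. In that case $|y_v|>79$ and $|e_v|\le2(1+|y_v|)\le5(|y_v|-42)$. Thus
\begin{equation}\label{eq:error}
\int(|e_v|+|e_v|^2)\,\rmd\nu\le26R(v)^2 .
\end{equation}
Expand $\Gamma=\sum_{\varnothing\ne S\subseteq[p]}\Gamma_S$, where $\Gamma_S$ takes the factor $f_{v^a}$ for $a\in S$ and $\sigma$ for $a\notin S$, conjugated when $a>p/2$. We suppress conjugations, which do not affect the estimates.

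Suppose $S=\{a\}$. Then $\Gamma_S=gf_{v^a}$ with $g=\bar\sigma|\sigma|^{p-2}$. By \eqref{eq:error},
\[
\Re\int\Gamma_S\,\rmd\nu\le\Re(\xi\cdot v^a)+26R(v^a)^2,\qquad\xi=\Pi^\perp T^*g=\Pi^\perp T^*(g-\bar\sigma)+\Pi^\perp A\bar s .
\]
We have $\|g-\bar\sigma\|^2\le\cE_p$ and $\|\Pi^\perp A\bar s\|^2\le\frac{\delta^2}{1-\delta}\cE(s)\le\delta\cE_p$. Therefore $\|\xi\|^2\le4\delta\cE_p$.

Suppose $|S|\ge2$. Write $\Gamma_S=gf_{v^a}f_{v^b}$, where $|g|\le\Lambda$ and $g$ depends only on the other copies. Since
\[
|f_{v^a}f_{v^b}-y_{v^a}y_{v^b}|\le123(|e_{v^a}|+|e_{v^b}|)+|e_{v^a}||e_{v^b}|,
\]
we get $\Re\int\Gamma_S\,\rmd\nu\le\Re(v^a\cdot Gv^b)+\Lambda(R(v^a)^2+R(v^b)^2)$, with $G=\Pi^\perp T^*gT\Pi^\perp$. By Lemma~\ref{lem:matrix}, $\|G\|\le\Lambda\delta$ and $\|G\|_\Fr^2\le\Lambda\sK$.

Finally, $\|T^*\Gamma\|^2\le2^p\sum_S\|T^*\Gamma_S\|^2$. For each $S$ write $\Gamma_S=gf_{v^a}$, where $|g|\le\Lambda$ and $g$ does not depend on $v^a$. Then $\|T^*\Gamma_S\|^2\le2\|G'v^a\|^2+\Lambda R(v^a)^2$, with $G'=T^*gT\Pi^\perp$. By Lemma~\ref{lem:matrix}, $\|G'\|^2\le\Lambda\delta$ and $\|G'\|_\Fr^2\le\Lambda\sK$.

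\emph{Step III: exponential moments.} We have bounded $\Xi$ by a sum of at most $\Lambda$ terms of the types
\[
\Re(\xi\cdot v^a),\qquad\Re(v^a\cdot Gv^b),\qquad\Lambda\|G'v^a\|^2,\qquad\Lambda R(v^a)^2 .
\]
The function $R$ is convex and $2\sqrt\delta$-Lipschitz. Since $|T(v-m)|\le42$, we have $R(v-m)\le2\|\Pi(v-m)\|$, so $\bE R(v-m)^2\le Cd$. Likewise, $\bE\|G'(v-m)\|^2\le C\|G'\|_\Fr^2$ for fixed $G'$.

Separate the terms by H\"older's inequality, which multiplies each by at most $\Lambda$. For large $C_0$, Lemma~\ref{lem:concentration} applies to each of them conditionally on the other copies. It gives
\[
\log\bE e^\Xi\le\Lambda\sqrt\delta\,(\cE_p+\|m\|^2)+\Lambda(\sK+d).
\]
Choose $C_0$ so that also $\Lambda\sqrt\delta\le1/800$ in this display. Since $\|m\|^2\le100N(h)$ and $d\le C_0^{2p}\sK$, the lemma follows from \eqref{eq:stepI}.
\end{proof}

\subsection{Proof of the general case}
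It remains to integrate over $V_\bC$. This space has real dimension $2d$, but $N$ confines the moduli $|h_j|$. Only the phases contribute to the determinant, which explains the exponent $1/2$.

\begin{lemma}\label{lem:phases}
$\displaystyle\int_{V_\bC}\exp\Big(-\frac{N(h)+\cE(s)}{8p}\Big)\rmd h\le(Cp)^{2d}e^{\sK}\det(M)^{-1/2}$.
\end{lemma}
\begin{proof}
Let $\varphi_j=|\arg u_j|\in[0,\pi]$. Then $|\varphi_j-\varphi_k|\le\frac\pi2|u_j-u_k|$ and $\|s-u\|^2\le2N(h)$. By \eqref{eq:dirichlet}, $\cE(\varphi)\le\frac{\pi^2}4\cE(u)\le10(\cE(s)+N(h))$. As $I-A^2\preceq2(I-A)$,
\[
\varphi^\top M\varphi\le20(\cE(s)+N(h))+\pi^2\sK .
\]
Let $M_1$ be obtained from $M$ by truncating its eigenvalues at $1$. Since $M\preceq I+\mathrm{diag}(A^2)$, Weyl's inequalities give $\det M_1\ge e^{-\sK}\det M$. With $t=1/(168p)$, the integrand is at most
\[
e^{\sK/2}e^{-tN(h)-t\varphi^\top M_1\varphi}=e^{\sK/2}\det(M_1)^{-1/2}\,\bE_a\,e^{-tN(h)-t\|\varphi-a\|^2},\qquad a\sim\cN\Big(0,\frac{M_1^{-1}-I}{2t}\Big).
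\]
Fix $a$, and write $h=x+\ii y$ with $x,y\in V$. Both $|x_j-\cos a_j|$ and $\big||y_j|-\sin a_j\big|$ are at most $\big||h_j|-1\big|+|\varphi_j-a_j|$. Since $\gamma(b+b')\le4\gamma(b)+4\gamma(b')$,
\[
N(h)+\|\varphi-a\|^2\ge\frac18\sum_j\gamma(x_j-\cos a_j)+\frac18\sum_j\min_\pm\gamma(y_j\pm\sin a_j).
\]
The integrals over $x$ and $y$ now separate. We have $\gamma(\sqrt\eta\,b)/\eta\ge\gamma(b)$ for $0<\eta\le1$, and $2\int_\bR e^{-t\gamma/8}\le Cp$. So Lemma~\ref{lem:BL} bounds each of the two integrals by $(Cp)^d$.
\end{proof}

To prove \eqref{eq:global}, raise \eqref{eq:representation} to the power $p$, and bound the indicator of $\{\cI^\star=\cI\}$ by that of $\Omega_\cI$. Conditionally on $X_\cI$, apply Minkowski's integral inequality in $(h,\zeta)$, followed by Lemmas~\ref{lem:key} and~\ref{lem:phases}. Since $20^pe^{1/2}\le B$ and $d\le e^{Cp}\sK$,
\[
\bE\big[L^p\,\one_{\{\cI^\star=\cI\}}\big]\le B^{|\cI|}\Pr(\Omega_\cI)\,\bigg(\frac{\exp(e^{Cp}\sK)}{\sqrt{n\det M}}\bigg)^p .
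\]
Summing over $\cI$ with Lemma~\ref{lem:exceptional} proves \eqref{eq:global}, and hence \eqref{eq:upper}.

\section{Lower bounds via two statistics}\label{sec:lower}
By monotonicity in the order, it suffices to bound $D_\beta$ for $\beta\le1/2$.

\subsection{The determinant bound}
The following lemma explains the choice of regularization in $M$.

\begin{lemma}\label{lem:green}
For all $f\in\bR^n$ and $j\in[n]$, we have $f_j^2\le8f^\top Mf$.
\end{lemma}
\begin{proof}
We may assume $f_j>0$. Let $S=\{k:f_k>f_j/2\}$. If $\sum_{k\in S}(A^2)_{kk}\ge1/2$, the term $\mathrm{diag}(A^2)$ alone contributes at least $f_j^2/8$. Otherwise, the principal submatrix of $A^2$ on $S$ has norm at most $1/2$. The vector $g=(f-\frac{f_j}2\one)_+$ is supported on $S$, and $|g_k-g_l|\le|f_k-f_l|$. Since $A^2$ is symmetric and stochastic,
\[
f^\top(I-A^2)f\ge g^\top(I-A^2)g\ge\|g\|^2/2\ge f_j^2/8.\qedhere
\]
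\end{proof}

\begin{proof}[Proof of \eqref{eq:lower1}]
If $\sF\le1/2$, then $\Phi\le\sF$ by \eqref{eq:Phi}, and there is nothing to prove. So assume $\sK\le3\sF$.

In this proof $V$ is spanned by the eigenvectors with eigenvalue greater than $1/2$, $\Pi$ is its projection, and $d=\dim V\le4\sK$. Let $M_V$ be the compression of $M$ to $V$, and let $\Sigma=M_V^{-1}$, extended by zero on $V^\perp$. Lemma~\ref{lem:green} gives $\Sigma_{jj}=\sup_{0\ne f\in V}f_j^2/f^\top Mf\le8$. Since $M\succeq I-A^2$ and the latter commutes with $\Pi$, the Schur complement of $M_V$ in $M$ dominates the restriction of $I-A^2$ to $V^\perp$. Hence
\begin{equation}\label{eq:schur}
\det M_V\le e^{2\sK}\det M .
\end{equation}
Let $g$ be an independent standard Gaussian vector in $V$, and consider
\[
Y=g+\Sigma^{1/2}\sum_r\ow(X_r).
\]
Denote its densities under $\bP_n$ and $\bQ_n$ by $p_Y$ and $q_Y$.

\emph{Step I: $q_Y$ is small.} By Fourier inversion and a linear change of variables,
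\[
\sup q_Y\le\sqrt{\det M_V}\int_Ve^{-f^\top Mf/2}\,\Big|\int e^{\ii Tf}\rmd\oP\Big|^n\rmd f .
\]
If $\theta$ is the argument of the inner integral, then $x\le e^{x-1}$ gives
\[
\Big|\int e^{\ii Tf}\rmd\oP\Big|^n\le\exp\Big(-\frac12\int|e^{\ii Tf}-e^{\ii\theta}|^2\rmd\nu\Big).
\]
Let $\theta'$ be the closest to $\theta$ among $\lceil\sqrt n\rceil$ equally spaced angles. By \eqref{eq:dirichlet},
\[
\sum_j|e^{\ii f_j}-e^{\ii\theta'}|^2\le3\Big(\cE(f)+\int|e^{\ii Tf}-e^{\ii\theta}|^2\rmd\nu+\pi^2\Big).
\]
Also $f^\top Mf\ge\cE(f)+\frac14\sum_j\Pi_{jj}f_j^2$, since $\Pi\preceq4A^2$. So the integrand is at most
\[
e^{\pi^2/2}\sum_{\theta'}\exp\Big(-\sum_j\Big[\frac16|e^{\ii f_j}-e^{\ii\theta'}|^2+\frac18\Pi_{jj}f_j^2\Big]\Big).
\]
For $0<\eta\le1$, summing over periods shows that
\[
\eta^{-1/2}\int_\bR\exp\Big(-\frac{|e^{\ii x}-e^{\ii\theta'}|^2}{6\eta}-\frac{x^2}8\Big)\rmd x\le C .
\]
Lemma~\ref{lem:BL} and \eqref{eq:schur} now give $\sup q_Y\le e^{C\sK}\sqrt{n\det M}$.

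\emph{Step II: $p_Y$ has small R\'enyi entropy.} Under $\bP_n$ we may write $Y=g+\sum_j\xi_j$, where the vectors $\xi_j=\Sigma^{1/2}(w(X_j)-\int w\,\rmd P_j)$ are independent and centered. Since $\Sigma_{jj}\le8$ and $w$ is a probability vector, $\|\xi_j\|^2\le32$. Moreover,
\[
\sum_j\bE\|\xi_j\|^2=\Tr(\Sigma(A-A^2))\le\Tr(\Sigma M)=d .
\]
For $t\in V$ let $\psi_0(t)=\log\bE e^{t\cdot Y}\ge0$ and $\psi(t)=\psi_0(t)+\psi_0(-t)$. The tilted density $e^{t\cdot y-\psi_0(t)}p_Y(y)$ is a mixture of translates of the standard Gaussian density, so it is at most $1$. Hence $p_Y\le e^{-\psi^*}$, where $\psi^*$ is the Legendre transform of $\psi$. By convexity and $\psi^*(0)=0$, we have $\beta\psi^*(y)\ge\psi^*(\beta y)$.

Ball's functional Santal\'o inequality (see \cite{AKM04}) states that $\int e^{-\psi}\int e^{-\psi^*}\le(2\pi)^d$ for even convex $\psi$ with $0<\int e^{-\psi}<\infty$. By Jensen's inequality, $\int e^{-\psi}\ge e^{-2\bE\psi_0(g)}$ and
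\[
\bE\psi_0(g)\le\frac d2+\sum_j\log\bE e^{\|\xi_j\|^2/2}\le Cd .
\]
It follows that $\int p_Y^\beta\le\beta^{-d}\int e^{-\psi^*}\le(C/\beta)^d$.

Combining the two steps with data processing,
\[
D_\beta\ge-\log\sup q_Y-\frac1{1-\beta}\log\int p_Y^\beta\ge\frac12\log\frac1{n\det M}-C\sK\log\frac1\beta .
\]
As $D_\beta\ge0$ and $\sK\le3\sF$, this proves \eqref{eq:lower1}.
\end{proof}

\subsection{The Frobenius bound}
\begin{proof}[Proof of \eqref{eq:lower2}]
Concavity of $(1-\beta)D_\beta$ gives $D_\beta\ge\beta D_{1/2}$. It thus suffices to show that $D_{1/2}\ge c\sF$.

\emph{Step I: large $\sF$.} Let $\varepsilon,\varepsilon'$ be independent and uniform on $\{\pm1\}^n$. Let $\theta\le1/4$ be a small positive absolute constant, and put
\[
x=\frac{\theta^2\sF}{16},\qquad Z_k(\varepsilon)=\prod_{r\le k}(1+\theta\,\ow(X_r)\cdot\varepsilon),\qquad\Psi_k=\bE_\varepsilon Z_k(\varepsilon).
\]
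Each factor lies in $[1/2,3/2]$. The entries of $\oA\varepsilon$ sum to zero, and $\log(1+y)\le y-y^2/4$ for $|y|\le1/2$. Therefore
\[
\bE_{\bP_n}\Psi_n=\bE_\varepsilon\prod_j(1+\theta(\oA\varepsilon)_j)\le\bE_\varepsilon e^{-\theta^2\|\oA\varepsilon\|^2/4}.
\]
Write $\|\oA\varepsilon\|^2=\sF+\varepsilon\cdot G\varepsilon$, where $G$ is the off-diagonal part of $\oA^2$. Then $\|G\|\le2$ and $\|G\|_\Fr^2\le\sF$. The decoupling inequality $\bE e^{t\,\varepsilon\cdot G\varepsilon}\le\bE e^{4t\,\varepsilon\cdot G\varepsilon'}$ for $t\in\bR$ \cite[Theorem 6.1.1]{Ver18} and Lemma~\ref{lem:concentration}(3) give $\bE_{\bP_n}\Psi_n\le e^{-\theta^2\sF/4+C\theta^4\sF}\le e^{-2x}$. Hence
\[
\bP_n(\Psi_n\ge e^{-x})\le e^{-x}.
\]

Under $\bQ_n$ we control the lower tail of $\Psi_n$ by a weighted second moment, in the spirit of Talagrand's argument for spin glasses at high temperature \cite{Tal03}. Let $m_k=\bE_\varepsilon[\varepsilon Z_k(\varepsilon)]/\Psi_k$ and $q_k=m_k\cdot\oA m_k\ge0$. Then $\Psi_{k+1}/\Psi_k=1+\theta\,\ow(X_{k+1})\cdot m_k$. Under $\oP$, the vector $\ow$ has mean zero and covariance $\oA/n$. Using $1+y\le e^y$, and $(1+y)^{-1}\le1-y+2y^2$ for $y\ge-1/2$, we see that
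\[
U_k=\bE_{\varepsilon,\varepsilon'}\big[e^{(2\theta-\theta^2k/n)\,\varepsilon\cdot\oA\varepsilon'}Z_k(\varepsilon)Z_k(\varepsilon')\big],\qquad U_k'=\Psi_k^{-1}\exp\Big(-\frac{2\theta^2}n\sum_{i<k}q_i\Big)
\]
are nonnegative supermartingales. We have $U_0'=1$. Lemma~\ref{lem:concentration}(3) gives $U_0\le e^{C_2x}$, with $C_2$ independent of $\theta$. By the maximal inequality, outside an event of probability at most $2e^{-x/2}$,
\[
U_k\le e^{(C_2+1)x}\quad\text{and}\quad U_k'<e^{x/2}\qquad\text{for all }k\le n .
\]
Suppose these bounds hold, and that $k$ is the first index with $\Psi_k<e^{-x}$. Jensen's inequality gives $U_i\ge\Psi_i^2e^{\theta q_i}$, so $\theta q_i\le(C_2+3)x$ for $i<k$. Then $U_k'\ge e^{x-2\theta(C_2+3)x}\ge e^{x/2}$ for small $\theta$, a contradiction. Hence $\bQ_n(\Psi_n<e^{-x})\le2e^{-x/2}$.

By the Cauchy--Schwarz inequality, the two error bounds give $\int\sqrt{\rmd\bP_n\rmd\bQ_n}\le3e^{-x/4}$. So $D_{1/2}\ge c\sF$ whenever $\sF$ exceeds an absolute constant $F_0$.

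\emph{Step II: $0<\sF\le F_0$.} After thinning by a small absolute constant, we may assume $\sF\le C_1^{-3}$. The functions $\ow(X_r)\cdot\ow(X_{r'})$, $r<r'$, are centered and orthogonal under $\bQ_n$, with variance $\sF/n^2$. Under $\bP_n$ each has mean $-\sF/(n(n-1))$. Bessel's inequality gives $\chi^2(\bP_n\|\bQ_n)\ge\sF/2$. On the other hand, $(L-1)^2(L+2)=L^3-3L+2$, so Lemma~\ref{lem:local} gives
\[
\frac{\sF^2}4\le\big(\bE_{\bQ_n}(L-1)^2\big)^2\le\bE_{\bQ_n}\Big[\frac{(L-1)^2}{L+2}\Big]\,\big(\bE_{\bQ_n}[L^3]-1\big)\le2H^2(\bP_n,\bQ_n)\cdot C_1^3\,\sF .
\]
Since $D_{1/2}\ge H^2$, this completes the proof of Theorem~\ref{thm:main}.
\end{proof}

\section{Discussion}\label{sec:discussion}
\subsection{Tightness of the leading coefficient}
Let $\cP$ consist of the $m+1$ laws $(1-\varepsilon)\delta_i+\varepsilon\,\mathrm{Unif}([m+1])$, each used equally often. Then $\sC\le m$, and $\log\Delta=\log(1/\varepsilon)+O_m(1)$. The nonzero eigenvalues of $\oA$ are $m$ copies of $\lambda=(1-\varepsilon)^2$, and $A^2$ has constant diagonal. For large $n$, Theorem~\ref{thm:main} gives
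\[
D_\alpha=\frac m2\log\frac1\varepsilon+O_{\alpha,m}(1).
\]
Letting $\varepsilon\to0$ shows that $\frac12$ is optimal in parts 2 and 3 of Corollary~\ref{cor:family}. For $m=1$ we have $\sC\le\sum_x\max_{P\in\cP}P(x)-1=1-\varepsilon$, which gives the same conclusion for part 1.

\subsection{Tightness in the order}
Let $P_i=(1-\lambda)\delta_0+\lambda\delta_i$. For $n=2$ we have $\Phi=0$ and $\sF=\lambda^2$. Under $\bP_2$, the likelihood ratio is $2$ with probability $\lambda^2$ and $1$ otherwise. Hence
\[
\frac{D_\alpha-\Phi}{\sF}\longrightarrow\frac{2^{\alpha-1}-1}{\alpha-1}\qquad\text{as }\lambda\to0 .
\]
So any formula that does not depend on $\alpha$ must have an error of order $\sF$, and the constant in \eqref{eq:upper} must grow exponentially. For general $n$ and $\lambda=1/n$, we have $\Phi+\sF=O(1/n)$, whereas $D_\infty=\log(n^n/n!)$ and $\mathsf{KL}(\bQ_n\|\bP_n)=\infty$.

For small orders, recall that $D_\alpha(P\|Q)\le\frac\alpha{1-\alpha}\mathsf{KL}(Q\|P)$. Applied to any fixed example with $\sF>0$ and finite reversed divergence, this shows that the factor $\beta$ in \eqref{eq:lower2} is needed. Next take $m=1$ in the example of the previous subsection. The number of ones is a sufficient statistic, and the local central limit theorem gives $D_\alpha\to D_\alpha(\cN(0,1-\lambda)\|\cN(0,1))$ for $\alpha<1$. At $\alpha=1-\lambda\le1/2$ this limit is at most $1$, while $\Phi=\frac12\log(1/\alpha)+O(1)$ and $\sF\le1$. So the logarithm in \eqref{eq:lower1} is needed too.

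We have not determined the best constant in the exponent of $e^{C\alpha}$. Our absolute constants are large, and for $\alpha=2$ and moderate parameters the explicit bounds \eqref{eq:HNW} can be numerically smaller.

\appendix
\section{Useful inequalities}\label{app:tools}
\begin{lemma}\label{lem:matrix}
Let $g$ be a bounded function, acting by multiplication, and let $\Pi_1,\Pi_2$ be orthogonal projections commuting with $A$. Then $G=\Pi_1T^*gT\Pi_2$ satisfies
\[
\|G\|^2\le\|g\|_\infty^2\|A\Pi_1\|\,\|A\Pi_2\|,\qquad\|G\|_\Fr^2\le\|g\|_\infty^2\|A\Pi_1\|_\Fr\|A\Pi_2\|_\Fr .
\]
\end{lemma}
\begin{proof}
The squared singular values of $T\Pi_i$ are the eigenvalues of $A\Pi_i$. The first bound follows. The second is H\"older's inequality for Schatten norms with exponents $(4,\infty,4)$.
\end{proof}

\begin{lemma}\label{lem:concentration}
Let $v\in\bC^n$ have independent coordinates of modulus at most $21$ and mean $m$. Let $v'$ be an independent copy of $v$ or of $\bar v$.
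\begin{enumerate}
\item For $\xi\in\bC^n$, $\log\bE e^{\Re(\xi\cdot v)}\le\Re(\xi\cdot m)+C\|\xi\|^2$.
\item If $R\ge0$ is convex and $\eta$-Lipschitz with $\eta\le c$, then
\[
\log\bE e^{R(v)^2}\le C\eta^2(1+\|m\|^2)+3\bE R(v-m)^2 .
\]
\item If $\|G\|\le c$, then $\log\bE e^{\Re(v\cdot Gv')}\le C(\|G\|\|m\|^2+\|G\|_\Fr^2)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part 1 is Hoeffding's lemma. For part 2, let $Z=R(v-m)-\bE R(v-m)$. Talagrand's convex concentration inequality \cite[Theorem 2.1.13]{Tao12} states that $\Pr(|Z|\ge\eta t)\le Ce^{-ct^2}$. Hence $\bE e^{cZ^2/\eta^2}\le2$, and Jensen's inequality gives $\bE e^{3Z^2}\le e^{C\eta^2}$ for small $\eta$. Now use
\[
R(v)^2\le3\big(Z^2+\eta^2\|m\|^2+\bE R(v-m)^2\big).
\]
For part 3, integrate out $v$ by part 1 to get the bound $\bE\exp(\Re(m\cdot Gv')+C\|Gv'\|^2)$. Then apply the Cauchy--Schwarz inequality and parts 1 and 2.
\end{proof}

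\begin{lemma}\label{lem:BL}
Let $V\subseteq\bR^n$ be a subspace of dimension $d$ with projection $\Pi$, and let $c_j=\Pi_{jj}$. Suppose the measurable functions $g_j:\bR\to[0,\infty)$ satisfy $\int_\bR e^{-g_j(\sqrt{c_j}\,y)/c_j}\rmd y\le b$ whenever $c_j>0$. Then $\int_Ve^{-\sum_jg_j(x_j)}\rmd x\le b^d$.
\end{lemma}
\begin{proof}
Ball's geometric form of the Brascamp--Lieb inequality \cite{Bal89} states that
\[
\int_V\prod_jf_j(x\cdot u_j)^{c_j}\rmd x\le\prod_j\Big(\int_\bR f_j\Big)^{c_j}
\]
for $f_j\ge0$ and unit vectors $u_j\in V$ with $\sum_jc_ju_ju_j^\top=\Pi$. Take $u_j$ to be the $j$th column of $\Pi$ divided by $\sqrt{c_j}$, take $f_j(y)=e^{-g_j(\sqrt{c_j}y)/c_j}$, and note that $\sum_jc_j=d$.
\end{proof}

\section{Deferred proofs}\label{app:proofs}
\subsection{Proof of (\ref{eq:toy})}
Here $\oA$ has rank one, with eigenvalue $\lambda=\int\tanh^2(\mu x)\,\rmd\oP$. For $\mu\le1$, we have $\lambda=\Theta(\mu^2)$ and $\lambda$ is bounded away from $1$, so $\Phi+\sF=\Theta(\mu^4)$. For $\mu>1$,
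\[
1-\lambda=e^{-\mu^2/2}\,\bE_{Z\sim\cN(0,1)}[1/\cosh(\mu Z)]=\Theta(e^{-\mu^2/2}/\mu).
\]
Since $\mathrm{diag}(A^2)=(1+\lambda^2)I/n$, we get $n\det M=\Theta(1-\lambda+1/n)$. Apply Theorem~\ref{thm:main}.

\subsection{Proof of Corollary~\ref{cor:family}}
By \cite[Lemma 5.2]{HNW24}, $\sum_{i\ge2}\lambda_i\le\sC$ and $1-\lambda_2\ge1/\Delta$. In particular $\sF\le\min\{\sC,\sC^2\}$, so it remains to bound the right side of \eqref{eq:Phi}. Part 1 follows from $\prod_{i\ge2}(1-\lambda_i^2)\ge1-\sC^2$. Part 2 follows from
\[
\log\frac1{1-\lambda_i^2}\le\log\frac1{1-\lambda_i}\le\lambda_i\log\frac1{1-\lambda_i}+\lambda_i\le\lambda_i(\log\Delta+1).
\]

For part 3, take a partition of $\cP$ into at most $k$ classes of $D_{1/2}$-diameter at most $D$, and split $[n]$ accordingly. Allowing a different function $g$ for each class in \eqref{eq:dirichlet} can only decrease the minimum. So $\cE(f)$ is at least the sum of the Dirichlet forms of the overlap matrices of the classes. The spectral gap bound within each class gives $\cE(f)\ge e^{-D}\|f\|^2$ whenever $f$ sums to zero on every class. By the Courant--Fischer theorem,
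\[
1-\lambda_{k+1}\ge e^{-\sD_k}.
\]
Use this for $k\le\lceil\sC\rceil$. For larger $k$ use $\lambda_{k+1}\le\sC/k$. These terms contribute at most $\frac12\int_\sC^\infty\log\frac1{1-\sC^2/x^2}\,\rmd x=\sC\log2$.

\subsection{Proof of Corollary~\ref{cor:contiguity}}
The implication $1\Rightarrow2$ is \eqref{eq:upper}, and $2\Rightarrow3\Rightarrow4\Rightarrow5\Rightarrow6$ are standard. For $6\Rightarrow1$, combine $D_{1/2}\le-2\log(1-\mathsf{TV})$ with $D_{1/2}\ge c(\Phi+\sF)$. The last claim is H\"older's inequality.

\subsection{Proof of Corollary~\ref{cor:definetti}}
We may assume $\alpha\ge2$. Write $d_m=D_\alpha(\bP_{m,n}\|\bQ_{m,n})$, which is nonnegative and nondecreasing in $m$. Thin by $t=k/n$. The number $m$ of retained observations is binomial with median $k$, so the thinned pair has divergence
\[
\frac1{\alpha-1}\log\bE e^{(\alpha-1)d_m}\ge\bE d_m\ge\frac{d_k}2 .
\]
Its nonleading eigenvalues are $t\lambda_i\le1/2$. By \eqref{eq:Phi} and \eqref{eq:upper}, its divergence is at most $Ce^{C\alpha}t^2\sF$.

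\begin{thebibliography}{HNW26}
\small
\bibitem[AKM04]{AKM04} S.~Artstein-Avidan, B.~Klartag and V.~Milman. The Santal\'o point of a function, and a functional form of the Santal\'o inequality. \emph{Mathematika} 51, 2004.
\bibitem[Bal89]{Bal89} K.~Ball. Volumes of sections of cubes and related problems. In \emph{Geometric Aspects of Functional Analysis}, Lecture Notes in Math.\ 1376, Springer, 1989.
\bibitem[BCG19]{BCG19} S.~G. Bobkov, G.~P. Chistyakov and F.~G\"otze. Non-uniform bounds in the Poisson approximation with applications to informational distances I. \emph{IEEE Trans.\ Inform.\ Theory} 65, 2019.
\bibitem[Din22]{Din22} Y.~Ding. PhD thesis, New York University, 2022.
\bibitem[DW26]{DW26} A.~Divoux and S.~Wang. The maximum number of Hamiltonian cycles in tournaments. arXiv:2610.23755, 2026.
\bibitem[HNW24]{HNW24} Y.~Han and J.~Niles-Weed. Approximate independence of permutation mixtures. arXiv:2408.09341, 2024.
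\bibitem[HNW26]{HNW26} Y.~Han and J.~Niles-Weed. Elementary symmetric polynomial inequalities for centered vectors and matrices. arXiv:2607.23836, 2026.
\bibitem[LH25]{LH25} Y.~Liang and Y.~Han. Sharp mean-field analysis of permutation mixtures and permutation-invariant decisions. arXiv:2509.12584, 2025.
\bibitem[McC14]{McC14} P.~McCullagh. An asymptotic approximation for the permanent of a doubly stochastic matrix. \emph{J.\ Stat.\ Comput.\ Simul.} 84, 2014.
\bibitem[Ran86]{Ran86} R.~M. Range. \emph{Holomorphic Functions and Integral Representations in Several Complex Variables}. Springer, 1986.
\bibitem[Roo15]{Roo15} B.~Roos. On Bobkov's approximate de Finetti representation via approximation of permanents of complex rectangular matrices. \emph{Proc.\ Amer.\ Math.\ Soc.} 143, 2015.
\bibitem[Roy14]{Roy14} T.~Royen. A simple proof of the Gaussian correlation conjecture extended to some multivariate gamma distributions. \emph{Far East J.\ Theor.\ Stat.} 48, 2014.
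\bibitem[Tal03]{Tal03} M.~Talagrand. \emph{Spin Glasses: A Challenge for Mathematicians}. Springer, 2003.
\bibitem[Tao12]{Tao12} T.~Tao. \emph{Topics in Random Matrix Theory}. American Mathematical Society, 2012.
\bibitem[TP23]{TP23} J.~Tang and Y.~Polyanskiy. Capacity of noisy permutation channels. \emph{IEEE Trans.\ Inform.\ Theory} 69, 2023.
\bibitem[vEH14]{vEH14} T.~van Erven and P.~Harremo\"es. R\'enyi divergence and Kullback--Leibler divergence. \emph{IEEE Trans.\ Inform.\ Theory} 60, 2014.
\bibitem[Ver18]{Ver18} R.~Vershynin. \emph{High-Dimensional Probability}. Cambridge University Press, 2018.
\end{thebibliography}
\end{document}
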